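# The structure of nonlinear Partial Differential Equations solvable by matrix algebraic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the structure of the solutions that Zenchuk's matrix algebraic method supplies to any polynomial Partial Differential Equation (PDE), in any dimension. Apart from variables entering as parameters, they are built from a (2+1)-dimensional system of Kadomtsev–Petviashvili type, linear equations over it, and a Hopf–Cole substitution. The sizes of the nonlinear parts are bounded in terms of the PDE alone. We also find exactly when an equation independent of the matrix size exists, and a sharp bound on the number of columns carrying arbitrary functions of several variables.

## 1. Introduction

Exact solutions of nonlinear PDE come from a small number of constructions: the dressing method [1], the $\bar\partial$-problem [2], Sato theory [3], and Hopf–Cole substitutions with their Grassmannian extensions [4,5]. The first three work mainly in 2+1 dimensions, and there are perturbative obstructions to going further [6].

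Zenchuk [7] proposed a multidimensional method based on the equation $\Psi U=\Phi$, with $\Psi$ of size $N\times N$ and $\Phi$ of size $N\times M$. He left open the existence of systems whose solutions contain any number of arbitrary functions of several variables. In [8] he derived equations independent of $N$, with $N$ such functions in the solution formula. He later noted that it was unclear whether the equations of the algebraic method can be linearized, and difficult to describe their available solutions [9]. Subsequent work gave further examples, including mixtures of linearizable and soliton equations [9–11]. Rank conditions *sufficient* for the Kadomtsev–Petviashvili equation (KP) are also known [12,13]. We know of no earlier general description of what the method can produce.

We give such a description in Theorem 1, with bounds independent of all the matrices involved. Along the way we show that a rank condition is also *necessary* (Theorem 2). We also show that at most $M(M-1)/2$ columns of $\Psi$ can carry functions of several variables, which is sharp (Theorem 3).

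These results are proved in Sec. 2. Sec. 3 contains three examples:

- multivariate Wronskians, which have no analogue of KP;
- the example of [8], where only three of the $N$ functions turn out to matter;
- a system in $d+2$ variables with any number of essential functions of $d$ variables.

Sec. 4 concludes.

## 2. General results

By a *scheme* we mean the system of [7],
$$\Psi U=\Phi,\qquad \det\Psi\ne0,\tag{1}$$
$$\Psi_{x_k}=\Psi B_k+\Phi C_k,\qquad (\partial_{t_\alpha}+\partial^\alpha)\Psi=0,\qquad(\partial_{t_\alpha}+\partial^\alpha)\Phi=0.\tag{2}$$
Here $k=1,\dots,Q$, $|\alpha|\ge2$, and $B_k,C_k$ are any constant matrices for which a solution exists. We also allow *constraints*, that is, further homogeneous linear equations in $x$ with constant coefficients for the columns of $\Psi,\Phi$. Solutions are formal power series over $\mathbb C$. A PDE is a polynomial with constant coefficients in the unknowns and their derivatives.

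We need four elementary properties. The first three are standard in the Grassmannian approach.

1. (*General solution.*) Let $R=\mathbb C[z_1,\dots,z_Q]$. Let $\mathcal M$ be the $R$-module with generators $\psi_1,\dots,\psi_N,\phi_1,\dots,\phi_M$, subject to $z_k\psi=\psi B_k+\phi C_k$ and the constraints. Comparing Taylor coefficients shows that the solutions of (2) are
$$\Psi=F(e^{\xi}\psi),\quad \Phi=F(e^\xi\phi),\quad \xi=\sum x_kz_k-\sum t_\alpha z^\alpha,$$
where $F:\mathcal M\to\mathbb C^N$ is any linear map. Condition (1) says that $F$ is invertible on $V=\operatorname{span}\psi$.

   By Krull's intersection theorem, each finite jet is attained by some $F$ vanishing on a submodule of finite codimension. Hence analytic and formal solutions satisfy the same PDE.

2. (*Riccati equation.*) The map $P=(Fe^\xi|_V)^{-1}Fe^\xi$ projects $\mathcal M$ onto $V$. A *field* is a function $\lambda(Pv)$ with $\lambda\in V^*$, $v\in\mathcal M$. The entries of $U$ are fields. Each $g\in R$ with $g(0)=0$ defines a constant direction $\partial_g$ in $(x,t)$ by $\partial_g\xi=g$, and
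$$\partial_gP=Pg-PgP.\tag{3}$$
The initial projection $P(0)$ is arbitrary. By (3), a PDE for fields holds for all solutions as soon as it holds at the origin for all $P(0)$.

3. (*Hopf–Cole substitution.*) Let $\tilde P$ be the projection defined by the same $F$ and another $N$-dimensional subspace $\tilde V$. Then $P=(\tilde P|_V)^{-1}\tilde P$. Split off $V\cap\tilde V$ from both subspaces, and write
$$\tilde P|_V=\begin{pmatrix}1&X\\0&h\end{pmatrix},\qquad \tilde Pv=\begin{pmatrix}v_1\\v_2\end{pmatrix},\qquad\lambda=(\lambda_1,\lambda_2).$$
Then
$$\lambda(Pv)=\lambda_1v_1+(\lambda_2-\lambda_1X)\,h^{-1}v_2.\tag{4}$$
The *size* of this substitution is the size of $h$, namely $\dim V/(V\cap\tilde V)$.

4. (*Triangular system.*) Suppose $\mathcal A\subset\tilde V\subset\mathcal L$, where $\mathcal A$ and $\mathcal L$ are submodules. Split $\mathcal M$ into four blocks along this chain, so that
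$$\tilde P=\begin{pmatrix}1&0&a&c\\0&1&w&b\end{pmatrix}.$$
Since $g_{21},g_{31},g_{41},g_{42},g_{43}$ vanish, equation (3) becomes
$$\begin{aligned}
\partial_gw&=g_{23}+wg_{33}-(g_{22}+wg_{32})w,\\
\partial_ga&=g_{13}+ag_{33}-g_{11}a-(g_{12}+ag_{32})w,\\
\partial_gb&=g_{24}+wg_{34}+bg_{44}-(g_{22}+wg_{32})b,\\
\partial_gc&=g_{14}+ag_{34}+cg_{44}-g_{11}c-(g_{12}+ag_{32})b.
\end{aligned}\tag{5}$$
Given $w$, the equations for $a$ and $b$ are linear. Given $a$ and $b$, so is the equation for $c$.

We call the first line of (5) the *core*. It is equation (3) for the pair $(\mathcal L/\mathcal A,\tilde V/\mathcal A)$. The core has *KP type and size $m$* if, for some linear form $z$,
$$\mathcal L/\mathcal A=\bigoplus_{i=1}^m\mathbb C[z]e_i,\qquad \tilde V/\mathcal A=\operatorname{span}\{z^je_i:\ j<n_i\}.\tag{6}$$
In that case $w$ is an $m$-component Wronskian solution of Sato theory, with the Wronskian taken in one variable.

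**Theorem 1.** *For all $D,n,p\geq1$ there is a constant $K=K(D,n,p)$ with the following property. Let $\mathcal E$ be a system of PDE of order at most $n$ in $D$ variables, satisfied by $p$ fields for all solutions of some scheme. Then a linear change splits the variables into two groups $(y,s)$, and there are a system (5) in $y$, with a core of KP type and size at most $K$, and substitutions (4) of size at most $K$, such that:*

*(a) every solution of (5) with $\det h(0)\neq0$, depending arbitrarily on $s$, gives a solution of $\mathcal E$;*

*(b) every solution of $\mathcal E$ supplied by the scheme is a coefficientwise limit of these;*

*(c) for each $\nu\ge1$, the $\nu$-jets in $y$ of any field of the core form a set of dimension at most $K\nu^2$.*

The constant does not depend on $N,M,Q,B_k,C_k$. The growth in (c) is that of Cauchy data in two variables, so the core is at most (2+1)-dimensional. The proof occupies Secs. 2.1–2.4.

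### 2.1 Directions of large rank

For a space $Y$ of polynomials put $\delta(Y)=\dim (V+YV)/V$. We call $\delta(g)$ the *rank* of $g$. Write $\Delta=\binom{D+n}{n}$.

Fix fields $u_i=\lambda_i(Pv_i)$, $i=1,\dots,p$, and a space $Y$ of directions with $\dim Y\le D$. Let $Y^{\le j}$ be the space of operators on $\mathcal M$ given by polynomials of degree at most $j$ in $Y$. Let $\eta(j)$ be its dimension, so $\eta(n)\le\Delta$. Define
$$W_1=V+YV+\operatorname{span}\{v_i\},\qquad W_{j+1}=Y^{\le j}W_1,$$
$$V_0=\{v\in V:\ Yv\subset V,\ \lambda_i(v)=0\ \forall i\},\qquad V_j=\{v\in V:\ Y^{\le j}v\subset V_0\}.$$
Let $\Lambda_j\subset V^*$ be the annihilator of $V_j$.

**Lemma 1.** *Both $\dim\Lambda_n$ and $\dim W_{n+1}/V$ are at most $(p+D\delta(Y))\eta(n)$. Let $H=(\lambda(Pv))$, where $\lambda$ runs over a basis of $\Lambda_n$ and $v$ over a basis of a complement of $V$ in $W_{n+1}$. Then*
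$$\partial_y^\gamma u_i=\Pi_{i\gamma}(H),\qquad|\gamma|\le n.\tag{7}$$
*The polynomials $\Pi_{i\gamma}$ are determined by $V$, the $\lambda_i,v_i$, and the action of $Y$ from $W_n$ to $W_{n+1}$.*

*Proof.* Write $W_1=V\oplus E$. Then $W_{j+1}=V+Y^{\le j}E$ and $\dim E\le p+\delta(Y)$. The codimension of $V_0$ in $V$ is at most $p+D\delta(Y)$. For $v\in V_{j-1}$ we have $Y^{\le j}v\subset V$. So passing to $V_j$ imposes at most $(\eta(j)-\eta(j-1))\operatorname{codim}V_0$ conditions. This proves the bounds.

For $g\in Y$ we have $gV_{j+1}\subset V_j$. Thus for $\lambda\in\Lambda_j$ the functional $\lambda Pg|_V$ lies in $\Lambda_{j+1}$. Take a basis $\mu_l$ of $\Lambda_{j+1}$ and dual vectors $f_l\in V$. By (3),
$$\partial_g\lambda(Pv)=\lambda(Pgv)-\sum_l\lambda(Pgf_l)\,\mu_l(Pv).$$
So differentiation takes fields from $(\Lambda_j,W_{j+1})$ to polynomials in fields from $(\Lambda_{j+1},W_{j+2})$. Induction gives (7). ∎

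The next lemma says that directions of large rank support no equations at all.

**Lemma 2.** *Let $\Lambda\subset V^*$ and $V\subset W\subset\mathcal M$ satisfy $\dim\Lambda\le\kappa$ and $\dim W/V\le\kappa$, and form $H$ from them as above. Let $S$ be a space of directions with $\dim S\le D$, such that*
$$\delta(g)\ge\kappa(2+D\Delta)\quad\text{for all nonzero }g\in S.\tag{8}$$
*Then the Taylor coefficients of $H$ along $S$, up to order $n$, are algebraically independent functions of $P(0)$.*

*Proof.* Let $g_i$ be a basis of $S$, with coordinates $s_i$. Let $\mathcal P$ be the space of columns of height $\dim\Lambda$ whose entries are polynomials in $s$ of degree at most $n$. Its dimension $L$ is at most $\kappa\Delta$.

Leibenzon's backward shifts are defined by $T_is^\gamma=(\gamma_i/|\gamma|)s^\gamma/s_i$ and $T_i1=0$. They satisfy $f=f(0)+\sum s_iT_if$. Iterating gives
$$f(\sigma)=\Big[\big(1-\textstyle\sum\sigma_iT_i\big)^{-1}f\Big](0),\qquad f\in\mathcal P.\tag{9}$$

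We use a known fact on locally dependent operators [14]. If all nonzero members of a space $S$ of linear maps have rank at least $\dim S$, then $g\mapsto gv$ is injective for some $v$. Indeed, choose $v$ with $\dim Sv$ maximal, and suppose $gv=0$ with $g\ne0$. Then $\dim Sv<\dim S$, so $gv'\notin Sv$ for some $v'$. The vector $v+\varepsilon v'$ contradicts maximality for small $\varepsilon\neq0$.

Apply this fact successively, for $l=1,\dots,L$, to the maps
$$g:\ \ker\Lambda\to\mathcal M/(W+Sv_1^0+\dots+Sv^0_{l-1}).$$
By (8) their ranks are at least $DL-D(L-1)=D$. We obtain vectors $v_l^0\in\ker\Lambda$ such that all $g_iv_l^0$ are independent modulo $W$.

Choose a linear map $\iota:\mathcal P\to V$ such that the basis of $\Lambda$, applied to $\iota f$, gives the column $f(0)$. Add a large multiple of $v_l^0$ to the image of the $l$-th basis vector $f_l$ of $\mathcal P$. This preserves the property and makes all $g_i\iota f_l$ independent modulo $W$.

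Now let $H^*(s)$ be any polynomial matrix of degree at most $n$ with the shape of $H$. By the independence just obtained, there is a linear map $\theta:\mathcal M\to\mathcal P$ such that

- $\theta|_V=0$ and $\theta g_i\iota=-T_i$;
- $\theta$ sends the chosen basis of the complement of $V$ in $W$ to the columns of $H^*$.

Take $P(0)=\pi+\varepsilon^{-1}\iota\theta$, where $\pi$ is a fixed projection onto $V$, and put $s=\varepsilon\sigma$. As $\varepsilon\to0$,
$$\varepsilon P(\varepsilon\sigma)v\to\big(1+\iota\theta\,\sigma\!\cdot\! g|_V\big)^{-1}\iota\theta v=\iota\big(1-\textstyle\sum\sigma_iT_i\big)^{-1}\theta v.$$
By (9), $\varepsilon H(\varepsilon\sigma)\to H^*(\sigma)$ coefficientwise. Give a Taylor coefficient of order $j$ the weight $j+1$. The part of highest weight of any polynomial relation must then vanish at $H^*$. Since $H^*$ is arbitrary, the relation is zero. ∎

**Theorem 2.** *Consider any family of schemes with the same $Q$, each with a marked field $u=\lambda(Pv)$, where $\lambda\neq0$ and $v\notin V$. These fields satisfy a common nontrivial PDE if and only if there are $k,r$ such that each scheme has a direction $g\ne0$ with $\deg g\le k$ and $\delta(g)\le r$.*

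*Proof.* Suppose there is a PDE of order $n$ in $D$ variables. Lemma 2 with $\kappa=1$ gives a nonzero direction in their span with $\delta(g)\le1+D\Delta$.

For the converse we use a computation familiar from matrix KP theory (cf. [13]). Write $g|_V=B+\sum_{q=1}^r v_q\otimes\lambda_q$ with $B\in\operatorname{End}V$, and put $v_0=v$, $\lambda_0=\lambda$. Let $u^{ij}$ be the matrix with entries $\lambda_q(B^iPg^jv_{q'})$, $0\le q,q'\le r$, and let $J=\operatorname{diag}(0,1,\dots,1)$. By induction,
$$g^e|_V=B^e+\sum_{l<e}\sum_{q\ge1}g^lv_q\otimes\lambda_qB^{e-1-l}.$$
So (3) gives
$$\partial_{g^e}u^{ij}=u^{i,j+e}-u^{i+e,j}-\sum_{l<e}u^{il}Ju^{e-1-l,j}.$$
These equations do not depend on the scheme. Hence the $\nu$-jet of $u$ along $g,g^2,g^3$ lies in a fixed variety of codimension at least
$$\binom{\nu+3}3-(r+1)^2(3\nu+1)^2.$$
Consider jets in all directions of degree at most $3k$. Letting $g$ vary lowers the codimension by at most $\binom{Q+k}k$. For large $\nu$ it stays positive, so one nonzero polynomial vanishes on all these jets. ∎

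### 2.2 Columns depending on functions of several variables

Let $\mathcal M_j$ be the largest submodule of $\mathcal M$ of Krull dimension at most $j$. A vector of $V\cap\mathcal M_j$ is a combination of columns of $\Psi$ that involves arbitrary functions of at most $j$ variables. Thus
$$N_d=\dim V/(V\cap\mathcal M_{d-1})$$
counts the columns that carry functions of $d$ or more variables.

**Theorem 3.** *Let $d\ge2$ and $\ell\ge0$. If $M\le\binom{\ell+d-1}{d-1}$, then $N_d\le\binom{\ell+d-1}{d}$. In particular $N_2\le M(M-1)/2$.*

Sec. 3.1 shows that these bounds are attained. For subspaces of the polynomial ring itself, the order of growth is the known isoperimetric profile, going back to Gromov (see [15]).

*Proof.* All associated primes of $\mathcal M/\mathcal M_{d-1}$ have dimension at least $d$. After a generic linear change, $z_1,\dots,z_d$ are algebraically independent modulo each of them. So this module is torsion free over $A=\mathbb C[z_1,\dots,z_d]$.

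The $A$-module generated by the image of $V$ therefore embeds in some $A^e$. Compose the embedding with $(f_i)\mapsto\sum z_1^{iL}f_i$, where $L$ is large. We obtain $V'\subset A$ with $\dim V'=N_d$ and
$$\dim\big(V'+\textstyle\sum z_iV'\big)/V'\le M.$$

Macaulay's theorem [16] states that, among spaces of forms of given degree and dimension, a lexicographic segment has the smallest product with the linear forms. Homogenize $V'$ in a large degree, with the new variable first. The corresponding segment consists of all monomials of degree below some $\ell'$ and a nonempty set $T$ of monomials of degree $\ell'$. Since $d\ge2$, multiplying $T$ by $z_1,\dots,z_d$ gives more than $|T|$ monomials. Hence $M>\binom{\ell'+d-1}{d-1}$, which forces $\ell'<\ell$. So $N_d$ is at most the number of monomials of degree below $\ell$. ∎

### 2.3 Triangular form for bounded $M$

Give $\psi_i$ degree 0, and give $\phi_j$ and $z_k$ degree 1. In this subsection $W_j$ denotes the resulting filtration of $\mathcal M$. Thus $W_0=V$ and $\dim W_j/V\le M\binom{Q+j-1}{Q}$. Suppose all relations have degree at most $\rho_0$, where $\rho_0\ge1$. "Bounded" will mean bounded in terms of $M,Q,\rho_0$ only.

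We use the following standard facts about Castelnuovo–Mumford regularity of graded modules [17].

- Passing to an initial module does not decrease regularity.
- If $0\to A\to A'\to A''\to0$ is exact, then $\operatorname{reg}A\le\max(\operatorname{reg}A',\operatorname{reg}A''+1)$.
- For $j>\operatorname{reg}A$, the Hilbert polynomial gives $\dim A_j$, and a generic linear form maps $A_j$ injectively into $A_{j+1}$.

**Lemma 3.** *The regularity of $\operatorname{gr}\mathcal M$ is bounded. This remains true if the relations make the $\psi_i$ dependent.*

*Proof.* Let $\mathcal J$ be the module of relations. Order terms by degree, then by generator with the $\psi_i$ above the $\phi_j$, then lexicographically. Start Buchberger's algorithm with the relations coming from (2), whose leading terms are $z_k\psi_i$, and with an echelon basis of $\mathcal J\cap\operatorname{span}\psi$. Reduce the remaining relations and the S-polynomials one at a time, appending each nonzero remainder.

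A nonzero remainder has no term $z^\alpha\psi_i$ with $\alpha\ne0$, and it does not lie in $\operatorname{span}\psi$. So its leading term is some $z^\alpha\phi_j$, not divisible by earlier leading terms. The $l$-th remainder has degree at most $2^l\rho_0$.

All sequences of leading terms with these properties form a finitely branching tree depending only on $M,Q,\rho_0$. By Dickson's lemma it has no infinite branch, so by König's lemma it is finite (cf. [18]). The quotient by the initial module of $\mathcal J$ is thus the direct sum of a module concentrated in degree 0 and one of finitely many monomial quotients of $R(-1)^M$. Its regularity is bounded, and it bounds that of $\operatorname{gr}\mathcal M$. ∎

**Theorem 4.** *After possibly adjoining constant columns to $\Phi$, there is a chain $\mathcal A\subset\tilde V\subset\mathcal L$ satisfying (6), for which the sizes of the core and of the substitution (4) are bounded. The $\nu$-jets in $x$ of any field of the core form a set of dimension at most a bounded multiple of $\nu^2$.*

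*Proof.* *Step 1: the submodules.* Let $\rho\geq0$ be the bound of Lemma 3, and let $z$ be a generic linear form. Multiplication by $z$ raises the degree of every element outside $W_\rho$. Since $\mathcal M_0$ is finite dimensional, $\mathcal M_0\subset W_\rho$. Put
$$\mathcal L=\mathcal M_0+R(V\cap\mathcal M_1).$$
This module is generated inside $W_\rho$, so Lemma 3 also applies to $\mathcal M/\mathcal L$. With the induced filtrations, the sequence
$$0\to\operatorname{gr}\mathcal L\to\operatorname{gr}\mathcal M\to\operatorname{gr}(\mathcal M/\mathcal L)\to0$$
is exact. Hence $\operatorname{reg}\operatorname{gr}\mathcal L<\sigma$ for some bounded $\sigma\ge\rho$.

The Krull dimension of $\mathcal L$ is at most 1. So for $j\ge\sigma$ the spaces $\operatorname{gr}_j\mathcal L$ have the same bounded dimension $m$, and $z$ maps each bijectively onto the next.

Put $V^\sharp=\mathcal L\cap W_\sigma$. The intersection $V\cap V^\sharp=V\cap\mathcal M_1$ has bounded codimension in $V$, by Theorem 3. It has bounded codimension in $V^\sharp$, because $V^\sharp\subset W_\sigma$. In particular $|\dim V^\sharp-N|$ is bounded.

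*Step 2: a basis for the core.* The module $\mathcal C=\mathcal L/\mathcal M_0$ is finitely generated over $\mathbb C[z]$. Its $\mathbb C[z]$-torsion is a finite-dimensional $R$-submodule, and so is zero.

For $j\ge0$ let $\mathcal C_j$ be the image of $\mathcal L\cap W_{\sigma+j}$. For $v\notin\mathcal C_0$ let $\deg v$ be the least $j$ with $v\in\mathcal C_j$. Then $\deg zv=\deg v+1$. Extend the degree to all $v\neq0$ by $\deg v=\deg z^ev-e$ with $e$ large. We have
$$\mathcal C_0=\{v:\deg v\le0\},\qquad\deg z_kv\le\deg v+1.$$
The associated graded module is torsion free over $\mathbb C[z]$, bounded below, and of dimension $m$ in each positive degree. So it is free, with $m$ generators of degree at most 1. Lifting them gives a basis $e_i$ of $\mathcal C$ such that
$$\mathcal C_0=\operatorname{span}\{z^je_i:\ j<n_i\},\qquad n_i=1-\deg e_i.$$

*Step 3: correcting the dimension.* There are three cases.

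- If $m\ge1$ and $\dim\mathcal M_0\le N$, take $\mathcal A=\mathcal M_0$. Change the $n_i$, all in the same direction, until the space $\tilde V$ of (6) has dimension $N$.
- If $\dim\mathcal M_0>N$, replace the whole chain by one $N$-dimensional submodule of $\mathcal M_0$, taken from a composition series.
- If $m=0$ and $\dim\mathcal M_0\le N$, add to $\mathcal M$ a direct summand of dimension $N-\dim\mathcal M_0$ on which all $z_k$ vanish. This adjoins constant columns to $\Phi$ and leaves the old fields unchanged. Take $\mathcal A=\tilde V=\mathcal L$ to be the sum of this summand and $\mathcal M_0$.

In each case $\tilde V$ contains $V^\sharp$ or is contained in it. By Step 1, $\dim V/(V\cap\tilde V)$ is bounded. In the last two cases the core is empty.

*Step 4: jets of the core.* In the basis $e_i$, the $(i,l)$ entry of $z_k$ is a polynomial in $z$ of degree at most $1+\deg e_l-\deg e_i$. So its principal minors of size $j$ have degree at most $j$. By the Cayley–Hamilton theorem, polynomials of degree at most $\nu$ act on $\mathcal C$ as combinations of the operators $z^e\prod z_k^{\alpha_k}$ with $e\le\nu$ and $\alpha_k<m$.

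For $Y=\operatorname{span}\{z_k\}$ this gives $\eta(\nu)\le m^Q(\nu+1)$. The value of $\delta(Y)$ for the core is bounded, because $\dim V/(V\cap\tilde V)$ is. By Lemma 1, the $\nu$-jet of a core field is a polynomial function of $O(\nu^2)$ numbers, with a bounded constant. ∎

If $\mathcal M_1=\mathcal M_0$, the core is empty, and (5) is a linear system with constant coefficients.

### 2.4 Proof of Theorem 1

Let $G$ be the $D$-dimensional space of directions of $\mathcal E$. Start with $Y=0$ and put $\kappa=(p+D\delta(Y))\Delta$. If some $g\in G\setminus Y$ has $\delta(g)<\kappa(2+D\Delta)$, adjoin it to $Y$, update $\kappa$, and repeat. Each step multiplies $p+D\delta(Y)$ by at most $(1+D\Delta)^2$. The process therefore stops with
$$p+D\delta(Y)\le p(1+D\Delta)^{2D}.\tag{10}$$
Any complement $S$ of $Y$ in $G$ then satisfies (8). Let $(y,s)$ be coordinates on $Y\oplus S$.

Substitute (7) into $\mathcal E$. The result is a set of polynomials in $H$ and its $s$-derivatives of order at most $n$, vanishing for all solutions of the scheme. By Lemma 2 these polynomials are identically zero. So *any* functions $u_i$ satisfying (7), for some matrix function $H(y,s)$, solve $\mathcal E$.

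We now build a scheme in $y$ alone. Take the free module over the symmetric algebra of $Y$ on a basis of $V$, in degree 0, and a basis of a complement of $V$ in $W_1$, in degree 1. Here $W_j$ is as in Sec. 2.1. Impose exactly the relations of degree at most $n+1$ that hold in $\mathcal M$.

The resulting module $\mathcal M'$ maps to $\mathcal M$, and its part of degree at most $n+1$ maps isomorphically onto $W_{n+1}$. By Lemma 1 its fields satisfy the same identities (7). So they solve $\mathcal E$, whatever their dependence on $s$.

For the new scheme, $M$ is bounded by (10), $Q\le D$, and $\rho_0=n+1$. Theorem 4 now gives the triangular system, the substitutions, and claims (a) and (c). If $Y=0$, simply take $\mathcal A=\tilde V=\mathcal L=V$.

For (b), pull an original solution back to a map $F'(s):\mathcal M'\to\mathbb C^N$, extended by zero on any added summand. Choose a constant map $F_1$ invertible on $\tilde V$. For small $\varepsilon\neq0$, the map $F'(s)+\varepsilon F_1$ is invertible on both $V$ and $\tilde V$. It gives a solution of the form (a), and its fields tend to the original ones as $\varepsilon\to0$. ∎

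## 3. Examples

### 3.1 Multivariate Wronskians

Let $Q=d$ and $\ell\geq1$. Take $\Psi=(\partial^\alpha f)_{|\alpha|<\ell}$ and $\Phi=(\partial^\alpha f)_{|\alpha|=\ell}$, where $f$ is a column of arbitrary functions. Then $\mathcal M=R$, and $V$ consists of the polynomials of degree below $\ell$. We have
$$M=\binom{\ell+d-1}{d-1},\qquad N_d=N=\binom{\ell+d-1}{d},$$
so Theorem 3 is sharp.

For $d=1$ this is the KP hierarchy. For $d\ge2$, any nonconstant $g$ maps the forms of degree $\ell-1$ injectively into $R/V$, so $\delta(g)\ge\ell$. By Theorem 2, however an entry of $U$ is chosen for each $\ell$, these entries satisfy no nontrivial PDE independent of $\ell$.

### 3.2 Zenchuk's (2+1)-dimensional system

The worked example of [8] has $Q=2$, $M=3$, arbitrarily large $N$, and the evolution operator $\partial_t+\partial_{x_1}^2$. Let $S$ be a column of $N$ functions, with subscripts denoting $x$-derivatives. Let $\lambda_1,\lambda_2$ be the first two rows of $I_N$. The scheme is
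$$\Phi=(S_{11},S_{12},S_{22}),\qquad\Psi_{x_j}=\Psi B_j+S_{1j}\lambda_1+S_{2j}\lambda_2.$$
The matrices $B_j$ commute and satisfy
$$\lambda_1B_1=\lambda_2B_2=:\mu,\qquad\lambda_1B_2=\lambda_2B_1=0.$$
It follows that $\mu B_j=0$. The unknowns are $\lambda_1U$ and $\lambda_2U$.

Theorem 3 allows three columns with functions of two variables, and here the reduction is explicit. By adding a function affine in $x$, arrange that $S_t+S_{11}=0$ and that $S,S_1,S_2$ vanish at the origin. Let $L$ have rows $\lambda_1,\lambda_2,\mu$. Then $\Theta=\Psi-(S_1,S_2,S)L$ satisfies $\Theta_{x_j}=\Theta B_j$, so
$$\Theta=\Psi(0)\exp(x_1B_1+x_2B_2-tB_1^2).$$
Put $f=L\Psi(0)^{-1}S+(x_1,x_2,1)^T$. Then $L\Psi(0)^{-1}\Psi=(f_1,f_2,f)L$, and (1) gives
$$LU=(f_1,f_2,f)^{-1}(f_{11},f_{12},f_{22}),\qquad f_t+f_{11}=0.$$
Thus, for every $N$, these solutions are $3\times3$ Hopf–Cole transforms and depend on only three functions.

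### 3.3 An extension of the Darboux system

The next system combines soliton and linear equations, in the spirit of [9]. Here all the arbitrary functions are essential, and the method reaches every finite jet of every solution.

Let $d\ge1$ and $m=Q=d+2$. Fix $m\times m$ matrices $\Gamma_k$ with $\Gamma_m-\Gamma_{m-1}$ invertible. The unknowns are scalars $\beta_{ij}$, $i\ne j$, and an $m\times m$ matrix $h$ with rows $h_i$:
$$\partial_k\beta_{ij}=\beta_{ik}\beta_{kj}\quad(i,j,k\text{ distinct}),\qquad\sum_{k\ne i}(\partial_kh_i-\beta_{ik}h_k)(\Gamma_k-\Gamma_i)=0.\tag{11}$$
The first group is the classical Darboux system.

Let a prime denote $\sum_k\partial_k$, and let $N=m(n+1)$ with $n\geq1$. Take $N\times m$ matrices $\zeta$ and $f$, where the $i$-th column $\zeta_i$ depends only on $x_i$, and
$$f'=0,\qquad\sum_kf_{x_k}\Gamma_k=0.\tag{12}$$
Equations (12) express $f_{x_{m-1}}$ and $f_{x_m}$ through $f_{x_1},\dots,f_{x_d}$. Hence
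$$\Psi=(\zeta,\zeta',\dots,\zeta^{(n-1)},f),\qquad\Phi=(\zeta^{(n)},f_{x_1},\dots,f_{x_d})$$
form a scheme with $M=m(d+1)$. The matrix $f$ contains $Nm$ arbitrary functions of $d$ variables.

Assume $\tilde\Psi=(\zeta,\dots,\zeta^{(n)})$ is invertible, and let $\chi$ consist of the last $m$ rows of $\tilde\Psi^{-1}$. Put
$$\beta=-\chi\zeta^{(n+1)},\qquad h=\chi f.\tag{13}$$
Then $\det\Psi=\det\tilde\Psi\det h$. When this is nonzero, (1) contains the relation $\zeta^{(n)}=\sum_{j<n}\zeta^{(j)}U_j+fU_n$. Applying $\chi$ to it and to its derivative gives
$$h=U_n^{-1},\qquad\beta=-U_{n-1}-U_n^{-1}U_n'.$$
So (11) is a closed system for entries of $U$, independent of $N$.

**Theorem 5.** *The functions (13) solve (11). For fixed $\zeta$ the map $f\mapsto h$ is injective. The $n$-jet of every formal solution of (11) is attained by (13) with $N=m(n+1)$.*

*Proof.* For $k\ne i$ the rows of $\chi$ satisfy $\partial_k\chi_i=\beta_{ik}\chi_k$, because both sides agree on every column of $\tilde\Psi$. This gives the Darboux equations and the identity $\partial_kh_i-\beta_{ik}h_k=\chi_if_{x_k}$. Together with (12), it gives (11).

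The product $\chi^{(i)}\zeta^{(j)}$ vanishes for $i+j<n$ and equals $(-1)^iI$ for $i+j=n$. So the matrix with block rows $\chi,\dots,\chi^{(n)}$ is invertible. Since
$$h^{(i)}=\chi^{(i)}f,\qquad i=0,\dots,n,\tag{14}$$
the matrix $h$ determines $f$.

Now fix a formal solution of (11). By the Darboux equations, the $n$-jet of $\beta$ is determined by the numbers $\partial_i^a\partial_j^b\beta_{ij}(0)$ with $a+b\le n$.

Let $u^{ab}_{ij}$ be the coefficient of $\zeta_i^{(n-a)}$ in the expansion of $\zeta_j^{(n+1+b)}$ in the columns of $\tilde\Psi$. The values $u_{ij}^{ab}(0)$ can be chosen freely, and $u^{00}=-\beta$. By (3), for $a<n$,
$$\partial_ku^{ab}_{ij}=\delta_{kj}u_{ij}^{a,b+1}-\delta_{ki}u_{ij}^{a+1,b}-u_{ik}^{a0}u_{kj}^{0b}.$$
So for $i\neq j$ the derivative $\partial_i^a\partial_j^bu_{ij}^{00}$ equals $(-1)^au_{ij}^{ab}$ plus a polynomial in coefficients with smaller $a+b$. By induction we can choose $\zeta$ to match the $n$-jet of $\beta$.

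Finally use the coordinates $\tau=x_m-x_{m-1}$, $y=x_{m-1}$, and $s_k=x_k-x_{m-1}$ for $k\le d$. The prime becomes $\partial_y$, and $f|_{\tau=0}$ is an arbitrary function of $s$. By (14), choose it to match $\partial_y^ih$ on $\tau=y=0$ for all $i\le n$. In (11) the coefficient of $\partial_\tau h_i$ is the invertible matrix $\Gamma_m-\Gamma_{m-1}$. So the equations determine the rest of the $n$-jet of $h$. ∎

For given $\beta$, the Cauchy data $h|_{\tau=0}$ are $m^2$ arbitrary functions of $d+1$ variables. Hence the bound in Theorem 1(c) cannot be extended from the core to the whole system.

## 4. Conclusions

For any polynomial PDE obtained by the matrix algebraic method, the available solutions come, up to limits, from a core of KP type and bounded size. All dependence on further dimensions enters through parameters and linear equations, followed by a Hopf–Cole substitution of bounded size. Equations independent of $N$ exist exactly when some flow of bounded degree has bounded rank. Any number of essential functions of any number of variables can occur, but those of several variables occupy at most $M(M-1)/2$ columns of $\Psi$.

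The bound (10) is explicit. The constant $K$ rests on Dickson's lemma, and we have not estimated it. The theorems concern constant $B_k,C_k$ and the solutions supplied by the method. They do not cover schemes with variable coefficients, such as the general one in [9].
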